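# A short proof of Huck's linkage theorem for infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem and Richter proved that, for odd $k$, every $(k+1)$-edge-connected infinite graph is weakly $k$-linked. We give a short proof that assumes only Menger's theorem and Huck's theorem for finite graphs. It works directly in graphs of any cardinality and with any vertex degrees.

## 1. Introduction

Graphs may be infinite and may have parallel edges, but have no loops. Paths are finite. A *linkage* is a finite family of pairwise edge-disjoint paths. A graph is *weakly $k$-linked* if for any $k$ pairs of vertices $\{s_i,t_i\}$, not necessarily disjoint or distinct, it has a linkage $P_1,\dots,P_k$ with $P_i$ joining $s_i$ to $t_i$.

Thomassen [10] conjectured that, for odd $k$, every $k$-edge-connected graph is weakly $k$-linked. For finite graphs, Huck came within one of this.

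**Huck's theorem** [6]. *If $k$ is an odd positive integer, then every finite $(k+1)$-edge-connected graph is weakly $k$-linked.*

Ok, Richter and Thomassen [8] obtained the same conclusion for one-ended, locally finite, $(k+2)$-edge-connected graphs. Assem and Richter then proved the full extension.

**Theorem 1** ([3, Theorem 1.4]). *If $k$ is an odd positive integer, then every $(k+1)$-edge-connected graph, finite or infinite, is weakly $k$-linked.*

Their proof is the only one I know of. Besides Huck's theorem, it rests on three substantial ingredients.

1. A reduction to countable graphs, and then to locally finite graphs, using Thomassen's vertex-splitting theorem [11, Theorem 9] and the block tree.
2. Thomassen's theorem partitioning a locally finite graph into singletons and boundary-linked sets [11, Theorem 1]. Pitz and Real [9] recently rederived this from their theorem on linked tree-cut decompositions.
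3. The structure theorem for lifting graphs [1, 2, 8], followed by an analysis of its exceptional case using the dangerous-set theorem of [8]. See [3, Lemmas 2.3 and 2.4].

**What is new.** We prove Theorem 1 without these three ingredients. The first two are replaced by one induction on the sizes of finite cuts, which contracts one set at a time. Infinite degrees cause no difficulty because of a simple dichotomy. Either all boundary edges of the set can be routed to one of its vertices, and we contract it at once, or each of its vertices can be cut off by a smaller finite cut, which is all the finiteness we need. The third ingredient is replaced by a single uncrossing of two sets (Lemma 3), with no exceptional case.

The induction gives the following statement, which for locally finite graphs is implicit in [3].

**Theorem 2.** *Let $K$ be a positive even integer, $G$ a $K$-edge-connected graph, and $T$ a finite nonempty set of its vertices. There is a finite $K$-edge-connected graph $H$ with $T\subseteq V(H)$ such that, for every linkage in $H$ with all endvertices in $T$, some linkage in $G$ joins the same pairs.*

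Theorem 1 follows at once: take $K=k+1$, let $T$ be the set of all $s_i$ and $t_i$, and apply Huck's theorem to $H$.

**Credit for ideas.** Lifting edges along rays is due to Thomassen [11]. Stopping at degree $K+1$ and finishing with a fan is due to Assem and Richter. So is the Menger argument that produces the fan, which they trace to Geelen and Joeris through a suggestion of Bowler. Uncrossing with a parity argument is standard in splitting-off theory [4, 7], and building rays from minimum cuts is also a known technique [5, 9]. Every step that uses these ideas is proved in full below.

## 2. Notation

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one endvertex in $X$, and let $d(X)=|\delta(X)|$. If $d(X)$ and $d(Y)$ are finite, then so are all the terms below, and counting edges gives

$$d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\tag{1}$$

$$d(X)+d(Y)= d(X\setminus Y)+d(Y\setminus X)+2m,\tag{2}$$

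$$d(X)\equiv d(X\cap Y)+d(X\setminus Y)\pmod 2,\tag{3}$$

where $m$ is the number of edges between $X\cap Y$ and the complement of $X\cup Y$.

An $A$–$B$ path meets $A$ exactly in its first vertex and $B$ exactly in its last. We use Menger's theorem only for finitely many paths, where the usual augmenting-path proof works in every graph.

**Menger's theorem.** *Let $A,B$ be disjoint nonempty vertex sets of a graph $G$, and let $n\in\mathbb N$. If $d(X)\ge n$ whenever $B\subseteq X\subseteq V(G)\setminus A$, then $G$ has $n$ edge-disjoint $A$–$B$ paths.*

The graph $G/C$ is obtained by identifying a vertex set $C$ to a single vertex $c$ and deleting loops. We identify the edges at $c$ with those of $\delta(C)$. To *lift* two edges $cx,cy$ is to delete them and, if $x\ne y$, to add a new edge $xy$. For a set $Y$ not containing $c$, this lowers $d(Y)$ by $2$ if $x,y\in Y$, and otherwise leaves $d(Y)$ unchanged.

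A *ray* is a one-way infinite path. From now on, $K$ is a positive even integer.

## 3. Two lemmas

**Lemma 3.** *Let $c$ be a vertex of finite degree at least $K+2$ in a $K$-edge-connected graph. The edges at $c$ can be divided into two nonempty classes so that lifting any two edges from different classes preserves $K$-edge-connectivity.*

*Proof.* Call a vertex set $Y$ *dangerous* if $c\notin Y$ and $d(Y)\le K+1$. Every cut has a side avoiding $c$, so lifting $cx,cy$ preserves $K$-edge-connectivity unless some dangerous set contains both $x$ and $y$.

If no dangerous set contains a neighbour of $c$, any division works. Otherwise choose a dangerous set $X$ sending as many edges to $c$ as possible. Let these edges form the first class and the other edges at $c$ the second. The second class is nonempty because $d(X)\le K+1$.

Suppose that $cx$ is in the first class, $cy$ is in the second, and a dangerous set $Y$ contains $x$ and $y$. By the choice of $X$, the set $X\cup Y$ is not dangerous. In particular $X\not\subseteq Y$. Thus $X\setminus Y$, $Y\setminus X$ and $X\cap Y$ are all nonempty, and each has at least $K$ boundary edges.

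The edge $cx$ shows that $m\ge1$ in (2), which forces $d(X)=K+1$ and $d(X\setminus Y)=K$. By (3), $d(X\cap Y)$ is odd, and hence at least $K+1$. Now (1) gives $d(X\cup Y)\le K+1$, a contradiction. ∎

Let $C$ be a nonempty proper subset of $V(G)$ with $d(C)$ finite. Call a set $X\subseteq C$ *small* if $d(X)<d(C)$. Call $C$ *indecomposable* if it has no partition into finitely many small sets.

**Lemma 4.** *Let $G$ be connected, let $C$ be indecomposable, and suppose that every vertex of $C$ lies in a small set. Then there are sets $C=C_0\supseteq C_1\supseteq\cdots$, connected subgraphs $L_i\subseteq G[C_i\setminus C_{i+1}]$, and edge-disjoint rays $R_e$ $(e\in\delta(C))$, such that for every $i$:*

*(a) each edge of $\delta(C_i)$ has an endvertex in $L_i$;*

*(b) each $R_e$ starts outside $C$ with the edge $e$, enters $C_i$, and never leaves $C_i$ afterwards.*

*Proof.* First, $C$ is not even covered by finitely many small sets. Indeed, suppose two members $X,Y$ of such a cover intersect. By (2), one of $X\setminus Y$ and $Y\setminus X$ is small, say the former. Replacing $X$ by $X\setminus Y$ gives a cover with fewer intersecting pairs. Repeating this would produce a partition.

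Call $B\subseteq C$ *large* if $d(B)$ is finite and $B$ is not covered by finitely many small sets. Call a large set $B$ *tight* if $d(X)\ge d(B)$ for every large $X\subseteq B$. Then $C$ is tight. Every large set contains a tight set, namely a large subset minimising $d$.

A tight set $B$ induces a connected graph. Indeed, the boundaries of the components of $G[B]$ are nonempty and partition $\delta(B)$. So there are finitely many components, one of them is large, and by tightness it is the only one.

Put $C_0=C$. Given a tight set $C_i$, choose a finite connected subgraph $L_i$ of $G[C_i]$ satisfying (a). Cover $V(L_i)$ by finitely many small sets and remove these sets from $C_i$. What remains is large. Let $C_{i+1}$ be a tight subset of it.

Every set $X$ with $C_{i+1}\subseteq X\subseteq C_i$ and $d(X)$ finite is large, so it has $d(X)\ge d(C_i)$. By Menger's theorem there are $d(C_i)$ edge-disjoint $(V(G)\setminus C_i)$–$C_{i+1}$ paths. Each edge of $\delta(C_i)$ is the first edge of exactly one of them. Their interiors are nonempty by (a) and lie in $C_i\setminus C_{i+1}$. Their last edges are distinct edges of $\delta(C_{i+1})$.

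Starting from each $e\in\delta(C_0)$, follow these paths for $i=0,1,2,\dots$, using the last edge of each path as the first edge of the next. This gives edge-disjoint rays satisfying (b). ∎

## 4. Contracting one set

**Proposition 5.** *Let $G$ be $K$-edge-connected and let $C$ be indecomposable. By lifting zero or more pairs of edges at $c$ in $G/C$, we can obtain a $K$-edge-connected graph $H$ with the following property. For every linkage in $H$ that does not have $c$ as an endvertex, some linkage in $G$ joins the same pairs.*

*Proof.* The graph $G/C$ is $K$-edge-connected, because its cuts are cuts of $G$.

Suppose first that some $v\in C$ lies in no small set. By Menger's theorem there are $d(C)$ edge-disjoint $(V(G)\setminus C)$–$v$ paths, one starting with each edge of $\delta(C)$. Then $H=G/C$ works: in any linkage, replace each edge at $c$ by its path to $v$.

Otherwise, take $C_i$, $L_i$ and $R_e$ from Lemma 4. By (a) and (b), every $R_e$ meets every $L_i$.

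**Step 1: lift until $c$ has degree at most $K+1$.** Start with $H_0=G/C$. Given the $K$-edge-connected graph $H_i$, let $F_i\subseteq\delta(C)$ be its set of edges at $c$, and put

$$D_i=G[C_i]\cup\bigcup_{g\in F_i}R_g .$$

If $|F_i|\ge K+2$, divide $F_i$ into two classes by Lemma 3. Let $S$ be a shortest path in $L_i$, possibly a single vertex, from a ray of the first class to a ray of the second. Say it joins $R_e$ to $R_f$. By minimality, $S$ contains no edge of any $R_g$ with $g\in F_i$. Lift $e$ and $f$ to obtain the $K$-edge-connected graph $H_{i+1}$.

Let $W_i$ be the walk in $D_i$ that follows $R_e$ from its start to the first vertex of $S$, traverses $S$, and follows $R_f$ back to its start. It joins the endvertices of $e$ and $f$ outside $C$. It avoids $C_{i+1}$ by (b), and it uses no edge of any $R_g$ with $g\in F_{i+1}$. So $W_i$ is edge-disjoint from $D_{i+1}$.

The process stops at some $H=H_n$ with $|F_n|\le K+1$. Since $D_0\supseteq D_1\supseteq\cdots\supseteq D_n$, the walks $W_0,\dots,W_{n-1}$ and the graph $D_n$ are pairwise edge-disjoint. None of them contains an edge of $G-C$.

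**Step 2: route the used edges at $c$ to one vertex.** Consider a linkage in $H$ that does not have $c$ as an endvertex, and let $F\subseteq F_n$ be the set of edges at $c$ that it uses. Both $|F|$ and $K$ are even, so $|F|\le K$. Fix $v\in C_{n+K}$. We claim that $D_n$ contains edge-disjoint $(V(G)\setminus C)$–$v$ paths $Q_e$ $(e\in F)$, with $Q_e$ starting with $e$.

We may assume $F\neq\emptyset$. Form a graph $D$ from $G[C_n]\cup\bigcup_{e\in F}R_e$ by identifying the first vertices of these rays to one vertex $u$. The edges at $u$ are exactly those of $F$. Consider three families of connected subgraphs of $D$:

- the $|F|$ rays $R_e$ with $e\in F$, each of which contains $u$;
- the $K$ layers $L_n,\dots,L_{n+K-1}$;
- $K$ edge-disjoint $v$–$(V(G)\setminus C_n)$ paths of $G$, each with its last vertex deleted.

The third family exists because $G$ is $K$-edge-connected. By (a), each of these rays and paths meets each of these layers.

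Within each family the members are edge-disjoint. Hence deleting fewer than $|F|$ edges leaves one ray, one layer and one path intact, and their union connects $u$ to $v$. By Menger's theorem, $D$ has $|F|$ edge-disjoint $u$–$v$ paths. This proves the claim.

Finally, in the given linkage, replace each edge created by a lift with the corresponding walk $W_i$, and each $e\in F$ with $Q_e$. We obtain pairwise edge-disjoint walks in $G$ joining the same pairs. These walks contain the required paths. ∎

## 5. Proof of Theorem 2

We may assume that every $t\in T$ has finite degree. To arrange this, rename $t$ as $t^\circ$ and attach a new vertex $t$ to $t^\circ$ by $K$ parallel edges. This preserves $K$-edge-connectivity. A linkage between new vertices gives one between the corresponding old vertices, by deleting the first and last edge of each path.

Now $V(G)$ has a finite partition $\mathcal P$ into sets with finite boundary in which every vertex of $T$ forms a part by itself: take these singletons and $V(G)\setminus T$. We prove the theorem for all $K$-edge-connected graphs equipped with such a partition.

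If all parts are singletons, then $G$ is finite and we take $H=G$. Otherwise, let $b$ be the largest value of $d$ on a non-singleton part, and let $p$ be the number of non-singleton parts attaining it. We use induction on $(b,p)$ in lexicographic order, assigning $(0,0)$ to partitions into singletons. Choose a non-singleton part $C$ with $d(C)=b$. It is disjoint from $T$.

If $C$ has a partition into finitely many small sets, replace $C$ in $\mathcal P$ by these sets. This lowers $(b,p)$, and we are done by induction.

Otherwise $C$ is indecomposable. Let $G'$ be the graph given by Proposition 5, and replace $C$ in $\mathcal P$ by $\{c\}$. Neither the contraction nor the lifts increase the boundary of any other part, so again $(b,p)$ is lowered. By induction, there is a finite graph $H$ as required for $G'$ and $T$. Every linkage in $H$ with endvertices in $T$ gives one in $G'$ joining the same pairs, and hence one in $G$ by Proposition 5.

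This proves Theorem 2, and with it Theorem 1. ∎

## References

[1] A. Assem, *Analysis of the lifting graph*, arXiv:2212.03347.

[2] A. Assem, M. Koloschin and M. Pitz, *The Nash-Williams orientation theorem for graphs with countably many ends*, European J. Combin. (2025).

[3] A. Assem and R. B. Richter, *Edge-disjoint linkage in infinite graphs*, arXiv:2504.00940.

[4] J. Bang-Jensen, H. N. Gabow, T. Jordán and Z. Szigeti, *Edge-connectivity augmentation with partition constraints*, SIAM J. Discrete Math. 12 (1999), 160–207.

[5] H. Bruhn and M. Stein, *On end degrees and infinite cycles in locally finite graphs*, Combinatorica 27 (2007), 269–291.

[6] A. Huck, *A sufficient condition for graphs to be weakly $k$-linked*, Graphs Combin. 7 (1991), 323–351.

[7] T. Jordán, *Constrained edge-splitting problems*, SIAM J. Discrete Math. 17 (2003), 88–102.

[8] S. Ok, R. B. Richter and C. Thomassen, *Liftings in finite graphs and linkages in infinite graphs with prescribed edge-connectivity*, Graphs Combin. 32 (2016), 2575–2589.

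[9] M. Pitz and L. Real, *Tree-cut decompositions for displaying undominated edge-ends*, arXiv:2606.20452.

[10] C. Thomassen, *2-linked graphs*, European J. Combin. 1 (1980), 371–378.

[11] C. Thomassen, *Orientations of infinite graphs with prescribed edge-connectivity*, Combinatorica 36 (2016), 601–621.
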